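\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\phi=\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\ZE}{\mathbb Z}
\newcommand{\RE}{\mathbb R}
\newcommand{\CX}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\oW}{\overline W}
\newcommand{\omc}{\omega_{\mathrm{cyl}}}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Twisted connected sums by analysis on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kovalev's theorem that twisted connected sums carry
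metrics with holonomy $G_2$, with the original exponential estimates. The
asymptotically cylindrical Calabi--Yau metrics are obtained as limits of Yau's
solutions on a compact 3-fold. The gluing is reduced, by one integration by
parts, to a contraction whose only non-local ingredient is an orthogonal
projection. No Fredholm theory on non-compact manifolds is used. We also prove
that the construction applies to any two deformation classes of Fano 3-folds.
\end{abstract}

\maketitle

Our aim is to simplify the proof of Kovalev's existence theorem \cite{K} for
compact 7-manifolds with holonomy $G_2$. His construction, which develops a
suggestion of Donaldson, starts from two compact K\"ahler 3-folds, each
containing an anticanonical K3 surface with trivial normal bundle. One removes
the K3 surfaces, multiplies each complement by a circle, and joins the two ends
by a map which exchanges circles. If the K3 surfaces satisfy a matching
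condition, then the resulting closed manifold has a torsion-free $G_2$-structure,
and the holonomy is $G_2$ when the 3-folds are simply-connected. We prove this as
Theorem~\ref{main}, starting from the compact 3-folds and obtaining the same
rates of decay as in \cite{K}. No result of \cite{K} is assumed.

The proof has two analytic parts. The first produces Ricci-flat K\"ahler metrics
on the complements, exponentially asymptotic to cylinders. Kovalev based this on
the work of Tian and Yau \cite{TY}. A complete and much more direct proof was
given by Haskins, Hein and Nordstr\"om \cite{HHN}. They run the continuity method
on the non-compact manifold in weighted spaces, using the Fredholm theory of
Lockhart and McOwen. We instead cap off the cylinder far away and apply Yau's
theorem on the compact 3-fold. What remains is a uniform bound and a decay
estimate, and both follow from Stokes' theorem. The background metric, the
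weighted Sobolev inequality and the idea of proving decay through the energy come
from \cite{HHN} and \cite{hein}. We use the energy in the form of a Saint-Venant
differential inequality, which gives the full rate in one step.

The second part perturbs a $G_2$-structure with small torsion on the connected
sum. In \cite{K} this requires Hodge theory on the non-compact pieces and an
estimate for the inverse of a glued elliptic operator. Langlais \cite{langlais}
developed that linear theory further to control all derivatives of the
perturbation. Alternatively, one can quote Joyce's general existence theorem
\cite[Theorem~11.6.1]{joyce}, which allows degenerating metrics and is proved by
an iteration in three norms. Both routes pass through
\cite[Theorem~10.3.7]{joyce}, which shows by a smallness argument that solutions
of a modified equation are torsion-free. We keep two of Joyce's ideas: to modify
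the equation by terms of types 1 and 7, and to estimate the exact 3-form rather
than its primitive. The new point is to form the modifying terms with the
\emph{unknown} $G_2$-structure. They are then removed by an exact identity
(Lemma~\ref{key}), and the equation becomes $\chi=P(\xi+Q(\chi))$, where $\xi$ is
the error, $Q$ is of second order and $P$ is the projection onto exact forms.
This is a contraction in a single unweighted Sobolev space, with constants
independent of the length of the neck.

The proof occupies \S\S\ref{g2}--\ref{gluing}. Its analytic inputs are Yau's
theorem with its a priori estimates, the Hodge decomposition on compact
manifolds, and local elliptic theory. In \S\ref{fano} we deduce Kovalev's theorem
on pairs of Fano 3-folds. There we follow Beauville \cite{beauville} and Corti,
Haskins, Nordstr\"om and Pacini \cite{CHNP2}, who corrected the matching argument
of \cite{K}, and we add a lattice embedding that covers all Picard ranks.

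\section{Closed $G_2$-structures}
\label{g2}

We first recall what is needed from \cite[Ch.~10]{joyce} and \cite{bryant}.
A $G_2$-structure on a 7-manifold is a 3-form $\phi$ lying at each point in the
open $GL(7,\RE)$-orbit with stabilizer $G_2$. It determines a metric, an
orientation and a 4-form $\Theta(\phi)=*\phi$. It is \emph{torsion-free} if
$\phi$ and $\Theta(\phi)$ are closed. The holonomy is then contained in $G_2$,
and on a compact manifold it equals $G_2$ exactly when the fundamental group is
finite \cite[Proposition~10.2.2]{joyce}.

A 3-form $\chi$ splits under $G_2$ as $\chi_1+\chi_7+\chi_{27}$, where
$\chi_1=f_\chi\phi$ and $*\chi_7=a_\chi\wedge\phi$ for a function $f_\chi$ and a
1-form $a_\chi$. The derivative of $\Theta$ at $\phi$ is
\cite[Proposition~10.3.5]{joyce}
\begin{equation}\label{deriv}
\chi\mapsto *(\tfrac43\chi_1+\chi_7-\chi_{27})
=-{*\chi}+\tfrac73f_\chi\Theta(\phi)+2a_\chi\wedge\phi .
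\end{equation}
If $d\phi=0$, then the torsion is a 2-form $\tau$ of type 14
\cite[\S4.6]{bryant}. It satisfies
\begin{equation}\label{tau}
d\Theta(\phi)=\tau\wedge\phi,\qquad \tau\wedge\Theta(\phi)=0,\qquad
\tau\wedge\tau\wedge\phi=-|\tau|^2\vol .
\end{equation}

\begin{lemma}\label{key}
Let $\phi$ be a closed $G_2$-structure on a compact manifold. If
$b\,\Theta(\phi)+a\wedge\phi$ is closed for some positive function $b$ and some
1-form $a$, then $\phi$ is torsion-free.
\end{lemma}

\begin{proof}
By \eqref{tau},
\[
0=\tau\wedge d\bigl(b\,\Theta(\phi)+a\wedge\phi\bigr)
=-b|\tau|^2\vol+\,da\wedge d\Theta(\phi).
\]
The last term is exact, so integration gives $\tau=0$.
\end{proof}

\section{Asymptotically cylindrical Calabi--Yau 3-folds}
\label{acyl}

\begin{defi}
A \emph{building block} is a compact K\"ahler 3-fold $(\oW,\omega')$ with
$H^1(\oW,\RE)=0$, together with a smooth anticanonical K3 surface $D$ such that
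$D\cdot D=0$ in $H_2(\oW,\ZE)$. We write $W=\oW\setminus D$.
\end{defi}

The first Chern class of the normal bundle of $D$ has square zero and is
orthogonal to $[\omega']$. By the Hodge index theorem it vanishes, so the bundle
is trivial. As $H^1(\mathcal O_{\oW})=0$, a trivializing section extends to a
section of $\mathcal O(D)$. Dividing the defining section of $D$ by this one
gives a holomorphic map $z:\oW\to\CP^1$ with zero divisor $D$. After rescaling
$z$, we can identify $U=\{|z|\le1\}$ smoothly with the product of the unit disc
and $D$. Putting $z=e^{-t-i\theta}$ identifies $U\setminus D$ with
$[0,\infty)\times S^1\times D$. We set $t=0$ outside $U$.

Let $\kappa_I$ be the Ricci-flat K\"ahler form on $D$ in the class
$[\omega'|_D]$ \cite{yau}. Choose a holomorphic 2-form $\kappa_J+i\kappa_K$ with
$\kappa_I^2=\kappa_J^2=\kappa_K^2$; its phase is arbitrary. The model for the end
of $W$ is
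\begin{equation}\label{model}
\omega_0=dt\wedge d\theta+\kappa_I,\qquad
\Omega_0=(dt+i\,d\theta)\wedge(\kappa_J+i\kappa_K).
\end{equation}
A tensor is said to be $O(e^{-\lambda t})$ if it and each of its derivatives
satisfy such a bound in the metric $\omega_0$. Put
$\lambda_0=\min\{1,\sqrt{\lambda_1(D)}\}$, where $\lambda_1(D)$ is the least
positive eigenvalue of the Laplacian on functions on $(D,\kappa_I)$. Thus
$\lambda_0^2$ is the corresponding eigenvalue of $S^1\times D$.

\begin{thrm}[{\cite[Theorem~2.4]{K}}, \cite{HHN}]\label{cy}
For every building block, $W$ has a K\"ahler form $\omega$ and a holomorphic
volume form $\Omega$ with $\omega^3=\frac{3i}4\Omega\wedge\bar\Omega$, so that
$\omega$ is Ricci-flat, and with
\[
\omega=\omega_0+d\psi,\qquad \Omega=\Omega_0+d\Psi
\qquad\text{on }U\setminus D .
\]
The forms $\psi$ and $\Psi$ are $O(e^{-\lambda t})$ for every
$\lambda<\lambda_0$.
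\end{thrm}

The next section contains the proof.

\section{Proof of Theorem~\ref{cy}}
\label{pfcy}

We normalize $d^c$ by $dd^c=2i\partial\bar\partial$. Fix a smooth non-decreasing
function $\alpha$ on $\RE$, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$.

A smooth form on $U$ differs by $O(e^{-t})$ from the pull-back of its restriction
to $D$. Let $\Omega$ be a meromorphic 3-form on $\oW$ with divisor $-D$. On $U$
it is the product of $-dz/z$ and a smooth 2-form, which restricts to a
holomorphic volume form on $D$. We can therefore scale $\Omega$ so that
$\Omega=\Omega_0+O(e^{-t})$. It follows that the complex structure of $W$ differs
from that of the model by $O(e^{-t})$, and that
\[
\nu:=\tfrac{3i}4\Omega\wedge\bar\Omega=\omega_0^3+O(e^{-t}).
\]

Write $\kappa_I=\omega'|_D+dd^cu_0$ and extend $u_0$ smoothly to $U$. Shrinking
$U$, we may assume that $\omega'+dd^cu_0$ is positive on the fibres of $z$ in
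$U$. By convexity $\omega'+dd^c(\alpha(t)u_0)$ is also positive on these fibres,
and it equals $\omega'$ outside $U$. Let $\omega_{FS}$ be the Fubini--Study form
of area 1 on $\CP^1$. Then
\[
\hat\omega=\omega'+dd^c(\alpha(t)u_0)+A\,z^*\omega_{FS}
\]
is a K\"ahler form on $\oW$ for all $A\ge A_0$, say, and $\hat\omega|_D=\kappa_I$.
For $R\ge0$ we obtain a K\"ahler form on $W$,
\[
\omc=\hat\omega+\alpha(t-R)\,dt\wedge d\theta=\omega_0+O(e^{-t}).
\]
The terms involving $A$ and $R$ are pulled back from $\CP^1$, so integration over
the fibres gives
$\int_W(\omc^3-\nu)=\mathrm{const}+3(A-2\pi R)\int_D\kappa_I^2$. We fix a large
$R$ and then the value $A\ge A_0$ for which this vanishes. Thus
\begin{equation}\label{F}
\nu=(1+F)\,\omc^3,\qquad F=O(e^{-t}),\qquad \int_WF\,\omc^3=0 .
\end{equation}

We use Yau's theorem in the following form \cite{yau}; see also \cite{blocki}.
If $\tilde\omega$ is a K\"ahler form on a compact 3-fold and
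$\int(e^f-1)\tilde\omega^3=0$, then there is a K\"ahler form
$\tilde\omega+dd^cu$ with volume form $e^f\tilde\omega^3$. The estimates of second
and higher order bound every derivative of $u$ in terms of $\sup|u|$ and local
data only. These data are bounds on $f$, the metric, its inverse and their
derivatives, in holomorphic charts of a fixed size about each point.

\begin{prop}\label{soln}
There is a smooth function $u$ on $W$, bounded with all its derivatives and with
$\int_W|du|^2<\infty$, such that $\omega=\omc+dd^cu$ is a K\"ahler form with
$\omega^3=\nu$.
\end{prop}

\begin{proof}
Choose a smooth positive function $\beta$ with $\beta(s)=1$ for $s\le0$ and
$\beta(s)=e^{-2s}$ for $s\ge1$. For a large integer $n$ put
\[
\omega_n=\hat\omega+\alpha(t-R)\beta(t-n)\,dt\wedge d\theta .
\]
This equals $\omc$ for $t\le n$. On $\{t\ge n-1\}$ the last term is a smooth
positive area form in the coordinate $w=e^nz$, independent of $n$. So $\omega_n$
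is a K\"ahler form on $\oW$. Its local data are bounded uniformly in $n$, as one
sees by completing $\log z$ or $w$ to holomorphic coordinates. Put
\[
F_n=(1-\alpha(t-n+1))F+c_n\alpha'(t-n+1),
\]
with the constant $c_n$ chosen so that $\int F_n\omega_n^3=0$. By \eqref{F},
$c_n=O(e^{-n})$. Hence $F_n$ is supported in $\{t\le n\}$ and is uniformly
$O(e^{-t})$, and $1+F_n$ is uniformly positive. Yau's theorem gives a function
$u=u_n$ on $\oW$ such that $\omega=\omega_n+dd^cu$ is K\"ahler and
$\omega^3=(1+F_n)\omega_n^3$. Equivalently,
\begin{equation}\label{div}
dd^cu\wedge S=F_n\,\omega_n^3,\qquad
S=\omega_n^2+\omega_n\wedge\omega+\omega^2 .
\end{equation}
It suffices to bound $\sup|u|$ and $\|du\|_{L^2}$ independently of $n$. For then
all derivatives are uniformly bounded, and a subsequence of the $u_n$ converges
smoothly on compact subsets of $W$ to the required solution.

Let $\mu$ be the measure $e^{-t}\omc^3$ on $\{t\le n\}$, and let
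$B_j=\{j-1\le t\le j+1\}$ for $1\le j<n$. Suppose that a Lipschitz function $v$
vanishes on at least half of $B_1$, and let $v_j$ be its mean on $B_j$. The
Sobolev--Poincar\'e inequality in real dimension 6 gives
$\|v-v_j\|_{L^3(B_j)}\le C\|dv\|_{L^2}$, with $C$ independent of $j$ and $n$.
This bounds $|v_1|$ and, since consecutive $B_j$ overlap, also $|v_{j+1}-v_j|$.
Thus $\|v\|_{L^3(B_j)}\le Cj\|dv\|_{L^2}$. As $\sum j^3e^{-j}$ converges,
\begin{equation}\label{sob}
\|v\|_{L^3(\mu)}\le C\|dv\|_{L^2}.
\end{equation}

Add a constant to $u$ so that 0 is a median of $u$ on $B_1$. Fix a sign, and for
$a\ge0$ put $v=\max(\pm u-a,0)$ and $m(a)=\mu\{\pm u>a\}$. Multiply \eqref{div}
by $v$ and integrate by parts over $\oW$. Since
$dv\wedge d^cv\wedge S\ge\frac13|dv|^2\omega_n^3$, we obtain
\begin{equation}\label{energy}
\|dv\|_{L^2}^2\le C\int v\,d\mu\le C\|v\|_{L^3(\mu)}\,m(a)^{2/3}.
\end{equation}
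By \eqref{sob}, both $\|dv\|_{L^2}$ and $\|v\|_{L^3(\mu)}$ are then at most
$Cm(a)^{2/3}$. The case $a=0$ bounds $\|du\|_{L^2}$. We also get
\[
(b-a)^3m(b)\le C\,m(a)^2\qquad\text{for }b>a\ge0,
\]
and we finish as De Giorgi and Stampacchia do. Let $m_0$ be a uniform bound for
the total mass of $\mu$, and take $a^3=64Cm_0$. Induction gives
$m((1-2^{-j})a)\le8^{-j}m_0$, so $m(a)=0$. By \eqref{energy} the corresponding
$v$ is constant on $\oW$, hence zero. Thus $|u|\le a$.
\end{proof}

\begin{prop}\label{decay}
The solution satisfies $du=O(e^{-\lambda t})$ for every $\lambda<\lambda_0$.
\end{prop}

\begin{proof}
We use the model metric. Put $X_s=\{t=s\}$ and $E(s)=\int_{t>s}|du|^2$, so that
$-E'(s)=\int_{X_s}|du|^2$. All derivatives of $u$ are bounded, so interpolation
gives
\begin{equation}\label{interp}
\|du\|_{C^k(\{s\le t\le s+1\})}\le C_{k,\eps}E(s)^{(1-\eps)/2}
\qquad(k\ge0,\ 0<\eps<1).
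\end{equation}
In particular $du$ and $dd^cu$ tend to zero, and
$S=\omc^2+\omc\wedge\omega+\omega^2$ tends to $3\omega_0^2$.

Let $c$ be the mean of $u$ on $X_s$. Multiply $dd^cu\wedge S=F\omc^3$ by $u-c$
and integrate by parts over $\{t>s\}$. There is no boundary term at infinity,
because $u$ is bounded and $du\to0$. As $s\to\infty$, we find
\begin{equation}\label{flux}
(1-o(1))E(s)\le\int_{X_s}|u-c|\,\bigl(|\partial_tu|+o(1)|du|\bigr)
+C\int_{t>s}|u-c|\,e^{-t}.
\end{equation}
In $L^2(X_s)$ we have $\|u-c\|\le\lambda_0^{-1}\|d_Xu\|$ and
$2\|d_Xu\|\,\|\partial_tu\|\le|E'(s)|$, where $d_X$ is the derivative along
$X_s$. This estimates the first integral. For the second, integration in $t$
gives $\|u-c\|_{L^2(X_r)}\le C|E'(s)|^{1/2}+((r-s)E(s))^{1/2}$ for $r\ge s$.
So \eqref{flux} implies
\[
E\le\Bigl(\frac1{2\lambda_0}+o(1)\Bigr)|E'|+Ce^{-s}(|E'|+E)^{1/2}.
\]
The last term is at most $\eps(|E'|+E)+C_\eps e^{-2s}$. Hence, for
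$0<\lambda<\lambda_0$ and large $s$,
\[
E'+2\lambda E\le Ce^{-2s}.
\]
As $\lambda<1$, it follows that $e^{2\lambda s}E(s)$ is bounded. Now apply
\eqref{interp}.
\end{proof}

The closed forms $\omega-\omega_0$ and $\Omega-\Omega_0$ are therefore
$O(e^{-\lambda t})$. Any closed form $\gamma$ on the end with this decay has the
primitive $-\int_t^\infty(\partial_t\lrcorner\,\gamma)\,dt$, which decays at the
same rate. This gives $\psi$ and $\Psi$, and Theorem~\ref{cy} is proved.

\section{The connected sum}
\label{sum}

This section recalls the construction of \cite[\S4]{K}. Take two building blocks
$(\oW_j,D_j)$, $j=1,2$, and mark the forms on $D_2$ with a prime.

\begin{defi}
The blocks \emph{match} if, for some choice of phases of the holomorphic 2-forms,
there is an isometry $H^2(D_2,\ZE)\to H^2(D_1,\ZE)$ whose real extension takes the
classes of $\kappa_I',\kappa_J',\kappa_K'$ to those of
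$\kappa_J,\kappa_I,-\kappa_K$.
\end{defi}

The metric on $D_1$ is hyper-K\"ahler. It has a complex structure for which
$\kappa_J$ is the K\"ahler form and $\kappa_I-i\kappa_K$ is holomorphic. By the
global Torelli theorem \cite[Ch.~7]{huy}, a Hodge isometry between K3 surfaces
which takes a K\"ahler class to a K\"ahler class is induced by an isomorphism.
Holomorphic 2-forms and Ricci-flat K\"ahler forms are determined by their
classes. So for matching blocks there is a diffeomorphism $f:D_1\to D_2$ with
\begin{equation}\label{rot}
f^*\kappa_I'=\kappa_J,\qquad f^*\kappa_J'=\kappa_I,\qquad
f^*\kappa_K'=-\kappa_K .
\end{equation}
It is an isometry, so $\lambda_0$ is the same for both blocks.

The pair $(\omega,\Omega)$ of Theorem~\ref{cy} defines a torsion-free
$G_2$-structure $\phi$ on $W_j\times S^1$. If $\theta'$ is the coordinate on the
new circle, then $\phi$ and $\sigma=\Theta(\phi)$ are given by
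\begin{equation}\label{prod}
\phi=\omega\wedge d\theta'+\im\Omega,\qquad
\sigma=\tfrac12\omega^2-\re\Omega\wedge d\theta'.
\end{equation}
Replace $\omega$ and $\Omega$ in these two formulae by
$\omega-d(\alpha(t-T+1)\psi)$ and $\Omega-d(\alpha(t-T+1)\Psi)$. This gives closed
forms $\phi_T$ and $\sigma_T$. For $t\ge T$ we have $\sigma_T=\Theta(\phi_T)$ and
\[
\phi_T=\kappa_I\wedge d\theta'+\kappa_J\wedge d\theta+\kappa_K\wedge dt
+dt\wedge d\theta\wedge d\theta'.
\]
The \emph{twisted connected sum} $M_T$ is the union of the two regions
$\{t<T+1\}\subset W_j\times S^1$, with their collars $\{T<t<T+1\}$ identified by
\[
(t,\theta,\theta',y)\mapsto(2T+1-t,\theta',\theta,f(y)).
\]
By \eqref{rot}, this map preserves $\phi_T$, and hence $\sigma_T$.

\begin{prop}\label{approx}
(i) For large $T$, the form $\phi_T$ is a closed $G_2$-structure on $M_T$. The
injectivity radius is bounded below, and $\phi_T$, the curvature and each of their
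covariant derivatives are bounded above, uniformly in $T$.

(ii) The 3-form $\xi_T=\phi_T-*\sigma_T$ has $L^2_k$-norm $O(e^{-\lambda T})$, for
every $k$ and every $\lambda<\lambda_0$.

(iii) If $\oW_1$ and $\oW_2$ are simply-connected, then
$\pi_1(M_T)=\pi_1(W_1)\times\pi_1(W_2)$ and this group is finite.
\end{prop}

\begin{proof}
The cut-off changes \eqref{prod} by $O(e^{-\lambda T})$ in every $C^k$-norm, and
$\xi_T$ is supported in the regions $\{T-1\le t\le T\}$, which have bounded
volume. This proves (i) and (ii).

For (iii), consider either block. The smooth fibres of $z$ are simply-connected.
Removing the singular fibres and putting them back, we see that $\pi_1(W)$ has one
generator $x_i$ for each singular fibre, with relations $x_i^{m_i}=1$. Here $m_i$
is the greatest common divisor of the multiplicities in the fibre. A loop around
$D$ represents $\prod x_i$, and killing it gives $\pi_1(\oW)$. Write the fibre as
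$m_iF_i$. Since $D\cdot D=0$ and $c_2(\oW)\cdot D=24$, Riemann--Roch gives
$\chi(\mathcal O(F_i))-\chi(\mathcal O)=2/m_i$, so $m_i\le2$. Two fibres with
$m_i=2$ would give a surjection $\pi_1(\oW)\to\ZE/2$. Hence $\pi_1(W)$ has order
at most 2 and is generated by the loop around $D$. The gluing identifies this
loop with the new circle on the other side, and van Kampen's theorem gives (iii).
\end{proof}

\section{The gluing theorem}
\label{gluing}

Write $\|\cdot\|_k$ for the $L^2_k$-norm on $M_T$ in the metric of $\phi_T$.

\begin{thrm}[{cf.\ \cite[Theorem~5.34]{K}}]\label{main}
Let $M_T$ be the twisted connected sum of two matching building blocks. For every
sufficiently large $T$ there is a smooth 2-form $\eta_T$ such that
$\phi_T+d\eta_T$ is a torsion-free $G_2$-structure. It satisfies
$\|\eta_T\|_k=O(e^{-\lambda T})$ for every $k$ and every $\lambda<\lambda_0$, and
hence the same bound in $C^k$ and in $L^p_k$ for $p\ge2$. If $\pi_1(M_T)$ is
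finite, in particular if $\oW_1$ and $\oW_2$ are simply-connected, then the
holonomy is $G_2$.
\end{thrm}

\begin{proof}
We omit the subscript $T$ from the forms. For a pointwise small 3-form $\chi$,
define $Q(\chi)$ by
\begin{equation}\label{Q}
(1-\tfrac73f_\chi)\,\Theta(\phi+\chi)-2a_\chi\wedge(\phi+\chi)
=*\bigl(\phi-\chi+Q(\chi)\bigr),
\end{equation}
where $f_\chi$, $a_\chi$ and $*$ are taken with respect to $\phi$. In any
$G_2$-frame, $Q$ is one fixed smooth function on a ball in $\Lambda^3(\RE^7)^*$.
By \eqref{deriv}, its value and its derivative vanish at the origin.

Let $P$ be the $L^2$-orthogonal projection onto exact 3-forms. We shall solve
\begin{equation}\label{fix}
\chi=P\bigl(\xi+Q(\chi)\bigr).
\end{equation}
If $\chi$ is a small smooth solution, then $\chi$ is exact and
$\xi+Q(\chi)-\chi$ is coclosed. The right-hand side of \eqref{Q} equals
$\sigma+*(\xi+Q(\chi)-\chi)$, so it is closed. Lemma~\ref{key}, applied to
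$\phi+\chi$, then shows that $\phi+\chi$ is torsion-free.

Fix $k\ge5$. We have the standard inequalities
\begin{gather}
\|\gamma\|_{C^0}\le C\|\gamma\|_k,\qquad
\|\gamma\|_k\le C\bigl(\|d\gamma\|_{k-1}+\|d^*\gamma\|_{k-1}+\|\gamma\|_0\bigr),
\label{ell}\\
\|Q(\chi)-Q(\chi')\|_k\le C\bigl(\|\chi\|_k+\|\chi'\|_k\bigr)\|\chi-\chi'\|_k ,
\label{quad}
\end{gather}
the last for $\chi,\chi'$ in a fixed small ball in $L^2_k$. Their constants do not
depend on $T$. Indeed, by Proposition~\ref{approx}(i) their local versions hold
uniformly on balls of a fixed radius, and $M_T$ has a cover by such balls with
bounded multiplicity. Now $dP\gamma=0$, $d^*P\gamma=d^*\gamma$ and
$\|P\gamma\|_0\le\|\gamma\|_0$. So \eqref{ell} gives
\[
\|P\gamma\|_k\le C_k\|\gamma\|_k
\]
with $C_k$ independent of $T$. By \eqref{quad} and Proposition~\ref{approx}(ii),
for large $T$ the right-hand side of \eqref{fix} is a contraction of the ball
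$\|\chi\|_k\le2C_k\|\xi\|_k$ into itself. This gives a solution with
$\|\chi\|_k=O(e^{-\lambda T})$. Any two solutions which are small in $C^0$ satisfy
$\|\chi-\chi'\|_0\le\frac12\|\chi-\chi'\|_0$ and so coincide. In particular
$\chi$ does not depend on $k$.

Let $\eta$ be the coexact primitive of $\chi$. It lies in
$L^2_6\subset C^{2,1/2}$ and solves $\Delta\eta=d^*(\xi+Q(d\eta))$. This
quasilinear system is elliptic because $d\eta$ is small, so $\eta$ is smooth by
Schauder theory. We have now obtained the torsion-free $G_2$-structure. The claim
about holonomy follows from \S\ref{g2} and Proposition~\ref{approx}(iii).

It remains to pass from the bound on $\chi$ to a bound on $\eta$. As in
\cite{dodziuk}, we use the fact that $\eta$ has the least $L^2$-norm among the
primitives of $\chi$. On one fixed manifold $M_{T_0}$, every exact form $\gamma$
has a primitive of norm at most $C\|\gamma\|_0$. Stretching the neck gives a
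diffeomorphism $M_{T_0}\to M_T$ with bi-Lipschitz constant at most $CT$. Hence
$\|\eta\|_0\le CT^q\|\chi\|_0$ for some fixed $q$, and then
$\|\eta\|_k\le CT^q\|\chi\|_k$ by \eqref{ell}. The factor $T^q$ can be absorbed,
since $\lambda<\lambda_0$ is arbitrary.
\end{proof}

\begin{remark}
In \cite{K} the gluing theorem is phrased as the existence of a small solution of
Joyce's equation, unique modulo harmonic forms. In our notation that equation is
\[
\Delta\eta=d^*\bigl((1+\tfrac13\langle d\eta,\phi\rangle)\,\xi+Q'(d\eta)\bigr),
\]
where $*Q'$ is the remainder in the first-order Taylor expansion of $\Theta$. It
is equivalent to $d^*\eta=0$ together with
$\chi=P(\xi+\frac13\langle\chi,\phi\rangle\xi+Q'(\chi))$ for $\chi=d\eta$. The
additional term has Lipschitz constant $O(\|\xi\|_k)$ in both $L^2$ and $L^2_k$.
So the same contraction gives existence, uniqueness and the estimates for this
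formulation too.
\end{remark}

\section{Pairs of Fano 3-folds}
\label{fano}

Let $V$ be a Fano 3-fold. It is simply-connected, and a general anticanonical
divisor $D$ is a smooth K3 surface \cite{shokurov}. Let $N=\Pic V=H^2(V,\ZE)$,
with the product $x\cdot y=-K_Vxy$, and let $r$ be its rank. By the Lefschetz
theorem, $N$ is a primitive sublattice of $H^2(D,\ZE)$. It has signature
$(1,r-1)$ and depends only on the deformation class $\V$ of $V$. Recall that
$H^2(D,\ZE)$ is isometric to $L=H^3\oplus E_8(-1)^2$, where $H$ is the hyperbolic
plane and $\Lambda(m)$ denotes $\Lambda$ with its form multiplied by $m$.

\begin{thrm}[{cf.\ \cite[\S6]{K}}]\label{pairs}
Any two deformation classes $\V_1,\V_2$ of Fano 3-folds have members $V_1,V_2$
from which matching building blocks are obtained by blowing up curves. The
twisted connected sum is simply-connected and has metrics with holonomy $G_2$.
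\end{thrm}

We need three preliminary results. The first is Kovalev's construction of the
blocks. Following \cite{CHNP1}, we allow several blow-ups, because $|-K_V|$ can
have base points. If $-K_V|_D$ has a smooth member, one blow-up is enough.

\begin{prop}\label{blowup}
Suppose that $\Pic D=N$, and let $k$ be a K\"ahler class on $V$. Blowing up curves
in $D$ gives a building block $(\oW,D)$ with $[\omega'|_D]=k|_D$, such that $\oW$
and $W$ are simply-connected.
\end{prop}

\begin{proof}
An irreducible curve on a K3 surface is either smooth and rational or moves in a
system without base points \cite[Ch.~2]{huy}. So $-K_V|_D$ is linearly equivalent
to a sum of smooth curves. Blow these up in turn. At each step the proper
transform of $D$ is anticanonical and isomorphic to $D$, and its normal bundle is
twisted by $-C$, where $C$ is the centre. At the end it is trivial.

Let $\pi$ be one of the blow-ups and $E$ its exceptional divisor, and let $c\in N$
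be the class of $C$. If $k$ is K\"ahler, then so is $\pi^*(k+\eps c)-\eps E$ for
small $\eps>0$, and the two classes have the same restriction to $D$. Blowing up
preserves $\pi_1$, so $\pi_1(W)$ is normally generated by a loop around $D$.
A fibre of the last exceptional divisor meets $D$ transversely in one point, and
the loop contracts in the rest of that fibre.
\end{proof}

For a primitive embedding $N\subset L$, the period domain is
\[
\mathcal P=\{[\Pi]\in\mathbb P(N^\perp\otimes\CX):
\Pi\cdot\Pi=0,\ \Pi\cdot\bar\Pi>0\}.
\]

\begin{prop}[\cite{K}, \cite{beauville}]\label{generic}
There are a non-empty open cone $\mathcal A\subset N\otimes\RE$ and a countable
union $Z$ of nowhere dense analytic subsets of $\mathcal P$ with the following
property. Each point of $\mathcal P\setminus Z$ is the period of a marked
anticanonical K3 surface $D$ in some $V\in\V$, for which $\Pic D=\Pic V=N$ and
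$\mathcal A$ consists of K\"ahler classes on $V$.
\end{prop}

\begin{proof}
We give Beauville's argument. Consider K3 surfaces with a primitive embedding of
$N$ in their Picard group which takes $-K_V$ to an ample class. Their algebraic
moduli stack $\mathcal K$ is smooth and irreducible of dimension $20-r$. Its
marked members are parametrized by the complement in $\mathcal P$ of a locally
finite union of hyperplane sections. For these facts about K3 surfaces see
\cite{dolgachev} and \cite[Proposition~2.6]{beauville}.

On one member of $\V$, choose finitely many ample classes generating a cone with
non-empty interior $\mathcal A$. Let $\mathcal F$ be the algebraic stack of pairs
$(V,D)$ with $V\in\V$, equipped with an isometry $N\cong\Pic V$ which respects
the anticanonical class and makes the chosen classes ample. The last condition is
open. Deformations of $(V,D)$ are governed by the sheaf $\mathcal T$ of vector
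fields on $V$ tangent to $D$, and there are exact sequences
\[
0\to\mathcal T\to T_V\to K_V^{-1}|_D\to0,\qquad
0\to\Omega^2_V\to\mathcal T\to T_D\to0 .
\]
The Kodaira--Akizuki--Nakano theorem gives $H^2(T_V)=H^1(K_V^{-1}|_D)=0$. So
$H^2(\mathcal T)=0$ and $\mathcal F$ is smooth. By the second sequence, the image
of $H^1(\mathcal T)$ in the 20-dimensional space $H^1(T_D)$ has codimension at
most $h^{2,2}(V)=r$. Thus $\mathcal F\to\mathcal K$ is a submersion, and its image
is Zariski open and dense. Finally, $\Pic D=N$ holds outside countably many
hyperplane sections of $\mathcal P$.
\end{proof}

\begin{lemma}\label{lattice}
The lattices $N_1,N_2$ of any two Fano 3-folds have primitive embeddings in $L$
with orthogonal images.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{pairs} assuming Lemma~\ref{lattice}]
This is the orthogonal matching argument of \cite[\S6]{CHNP2}. Embed $N_1,N_2$ as
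in the lemma, and let $\mathcal P_j,\mathcal A_j,Z_j$ be as in
Proposition~\ref{generic}. The lattice $N_3=(N_1\oplus N_2)^\perp$ has positive
index 1. Consider the manifold of triples of vectors of square 1,
\[
k_1\in\mathcal A_1,\qquad k_2\in\mathcal A_2,\qquad k_3\in N_3\otimes\RE .
\]
The points $[k_2+ik_3]$ form a submanifold of $\mathcal P_1$ with tangent space
\[
\bigl((N_2\otimes\RE)\cap k_2^\perp\bigr)\oplus
i\bigl((N_3\otimes\RE)\cap k_3^\perp\bigr).
\]
This is a real form of the tangent space of $\mathcal P_1$. A holomorphic function
which vanishes on an open part of such a submanifold vanishes identically nearby.
Hence the triples with $[k_2+ik_3]\in Z_1$ form a meagre set. So do those with
$[k_1-ik_3]\in Z_2$, and by Baire's theorem some triple lies in neither set.

Propositions~\ref{generic} and~\ref{blowup} now give two building blocks. The
classes of $(\kappa_I,\kappa_J,\kappa_K)$ are $(k_1,k_2,k_3)$ for the first and
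$(k_2,k_1,-k_3)$ for the second, so the blocks match.
Proposition~\ref{approx}(iii) and Theorem~\ref{main} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lattice}]
By \cite[Theorem~1.12.4]{nikulin}, an even non-degenerate lattice embeds
primitively in $L$, or in $E_8(-1)$, if it embeds over $\RE$ and has at most half
the rank. This applies to $N_1\oplus N_2$ when both ranks are at most 5.

For the other cases we use the Mori--Mukai classification \cite{MM}. The diagonal
and the antidiagonal in $E_8(-1)^2$ give orthogonal primitive sublattices
\[
L_+=H\oplus E_8(-2),\qquad L_-=H^2\oplus E_8(-2)
\]
of $L$. It suffices to embed $N$ primitively in $L_+$ when $r\ge6$, and in $L_-$
for every $r$.

If $r\ge6$, and also for family 5.3, then $V=\CP^1\times S$ with $S$ a del Pezzo
surface of degree $11-r$. The class $s$ of $\mathrm{pt}\times S$ and the pull-back
$e$ of a $(-1)$-curve span a copy of $H$. The map $x\mapsto x-(x\cdot e)s$
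identifies $K_S^\perp(2)$ with its orthogonal complement. Since $K_S^\perp$ is a
primitive sublattice of $E_8(-1)$, the lattice $N$ embeds primitively in $L_+$,
and hence also in $L_-$.

In the remaining cases $r\le5$. If $r\ge3$, we claim that
\begin{equation}\label{claim}
\begin{gathered}
\text{there are $x_1,\dots,x_{r-2}\in N$, independent modulo 2,}\\
\text{with all $x_i\cdot x_j$ even and all $x_i^2$ divisible by 4.}
\end{gathered}
\end{equation}
Assume this. Adding to the $x_i$ large even multiples of a basis of a negative
definite sublattice preserves \eqref{claim} and makes their span negative
definite. The span has odd index in its primitive closure $N'$, so all squares in
$N'$ are divisible by 4. Thus $N'(\frac12)$ is even of rank at most 3, and there is
a primitive embedding $\iota:N'\to E_8(-2)$. If $r\le2$, put $N'=0$. Write
$N=\ZE e_1+\ZE e_2+N'$, omitting $e_2$ if $r=1$, and let $f_j,f_j'$ be standard
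bases of the two copies of $H$. Then
\begin{gather*}
e_1\mapsto f_1+\tfrac12e_1^2\,f_1',\qquad
e_2\mapsto f_2+\tfrac12e_2^2\,f_2'+(e_1\cdot e_2)f_1',\\
x\mapsto\iota(x)+(x\cdot e_1)f_1'+(x\cdot e_2)f_2'\qquad(x\in N')
\end{gather*}
is an isometric embedding in $L_-$. It is primitive because it is so modulo
$f_1',f_2'$.

It remains to verify \eqref{claim}. For $r=3$, the quadratic form $x^2/2$ on
$N/2N$ has three variables, so it has a non-trivial zero. For $r=4,5$ we go through
the families of \cite{MM}, writing 4.13 for the one added in the erratum.

All but 4.4, 4.12 and 5.1 map onto $\CP^1\times\CP^1$ with general fibre $\CP^1$.
Indeed, 4.1 is a divisor of degree $(1,1,1,1)$ in $(\CP^1)^4$. Family 4.7 is the
flag manifold blown up in a fibre of each projection to $\CP^2$, and each of these
fibres gives a pencil. The others are blow-ups of $\CP^1$-bundles over
$\CP^1\times\CP^1$. These bundles are the blow-up of a quadric cone at its vertex
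(4.2), $(\CP^1)^3$ (4.3, 4.8, 4.13), $\CP^1\times\mathbb F_1$ (4.5, 4.10, 4.11),
and the blow-up of $\CP^3$ in two skew lines (4.6, 4.9, 5.2). In all these cases
the pull-backs $x_1,x_2$ of the rulings have $x_i^2=0$ and $x_1\cdot x_2=2$. They
are independent modulo 2, since a general line of either ruling lifts to $V$ by
Tsen's theorem.

Four families need further classes. Pull-back by a blow-up preserves the product
on $N$. The exceptional divisor $E$ over a point or a smooth rational curve has
$E^2=-2$, and for a pulled-back class $x$ the product $E\cdot x$ is the degree of
$x$ on the centre (zero for a point). In the table, $h$ is the hyperplane class,
with $h^2=4$ for $\CP^3$ and $h^2=6$ for the quadric. A \emph{fibre} is a fibre of
the first exceptional divisor, and the $E_i$ lie over the points or fibres.
\[
\begin{array}{lll}
\text{family}&\text{blow-up of}&\text{classes}\\ \hline
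4.4&\text{the quadric in two points, then a conic}&h+E_1,\ h+E_2\\
4.12&\CP^3\text{ in a line, then two fibres}&h,\ E_1+E_2\\
5.1&\text{the quadric in a conic, then three fibres}&h+E_1,\ h+E_2,\ h+E_3\\
5.2&\CP^3\text{ in two skew lines, then two fibres}&x_1,\ x_2,\ E_1+E_2
\end{array}
\]
Each row satisfies \eqref{claim}. In the last, $x_i\cdot(E_1+E_2)$ is even because
the two fibres are homologous.
\end{proof}

\end{document}
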